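\documentclass{amsart}
\usepackage{mathrsfs,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\pf}{\noindent\textbf{Proof}:~}
\newcommand{\epf}{~$\blacksquare$\par\medskip}

\begin{document}

\title{Strongly bounded profinite groups and linear representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a profinite group which, modulo a closed nilpotent normal subgroup, has a finite normal series whose factors are products of finite simple groups. We prove that $G$ is strongly bounded if and only if all its linear representations have finite image. In particular, we determine the strongly bounded products of finite perfect groups of bounded chief length. This extends Cornulier's theorem on powers of a finite perfect group, and the theorem of Saxl, Shelah, Thomas and Gyenis on products of simple groups. The criterion becomes false if ``nilpotent'' is replaced by ``metabelian''. We also disprove a conjecture of Cornulier on powers of arbitrary finite groups.
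\end{abstract}
\maketitle

\section{Introduction}

A group is strongly bounded when none of its isometric actions on metric spaces has an unbounded orbit. Such a group has cofinality $\neq\omega$: it is not the union of an increasing sequence of proper subgroups. We study these properties for profinite groups, viewed as abstract groups. Unless otherwise stated, homomorphisms need not be continuous and subgroups need not be closed.

Koppelberg and Tits \cite{KT} showed that all powers of a finite perfect group have cofinality $\neq\omega$. Cornulier \cite{Cor}, and independently Khelif \cite{Khe}, proved that they are strongly bounded, and Cornulier asked which products $\prod G_n$ of finite perfect groups have this property \cite[Question 4.17]{Cor}. The answer is known for simple $G_n$. Saxl, Shelah and Thomas \cite{SST} determined when the cofinality is $\neq\omega$, and Gyenis, as reported in \cite{TZ}, checked that their arguments can be modified to give strong boundedness. Beyond products, Le Ma\^itre and Wesolek \cite{LW} settled the case of profinite branch groups. Ivanov \cite{Iva} reduced the cofinality problem for completions of $\omega$-categorical groups to a cofinality condition on their abelian sections, viewed as modules. Abelian sections are also the main difficulty here.

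Section \ref{s:main} contains our main result. Suppose that, modulo a closed nilpotent normal subgroup, the profinite group $G$ has a finite normal series whose factors are products of finite simple groups, abelian or not. Then three properties are equivalent: $G$ is strongly bounded; $G$ has cofinality $\neq\omega$; every finite-dimensional representation of $G$ over a field has finite image. No assumption is made on the simple groups, on the actions, or on the extensions.

In Section \ref{s:prod}, we deduce an answer to Cornulier's question for a class of families which includes those of bounded chief length: $\prod G_n$ is strongly bounded exactly when, in each dimension, the linear images of the $G_n$ have bounded order. The theorems on powers and on simple groups are special cases. We do not settle the question for arbitrary families. In fact, Section \ref{s:ex} shows that this criterion already fails for $4$-generated groups which are extensions of alternating groups with metabelian kernel.

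Along the way, in Section \ref{s:comm}, we find all subsets of $G^I$ with bounded orbits in every action, for any finite group $G$. The result disproves the conjecture in \cite[Question 4.14]{Cor}. From Section \ref{s:main} on, we rely heavily on the classification of finite simple groups.

\section{Length functions on compact groups}

A {\em length} on a group $G$ is a function $\ell:G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. Strong boundedness means that all lengths are bounded. It passes to quotients and, by inducing actions, to subgroups of finite index.

Once $\ell$ is fixed, a subset is called {\em bounded} if $\ell$ is bounded on it. Translates, conjugates, inverses and finite products of bounded subsets are bounded. By considering the length $gN\mapsto\inf\ell(gN)$, we see that
\begin{equation}\label{e:BN}
\text{if $G/N$ is strongly bounded, then $G=BN$ for some bounded subset $B$.}
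\end{equation}
We write $[g,h]=ghg^{-1}h^{-1}$, and $G'$ is the abstract derived subgroup.

\begin{defn}
A group is {\em linearly finite} if all its homomorphisms to groups $\GL_d(F)$, with $F$ a commutative field, have finite image. It has {\em Property (FAb)} if $K/K'$ is finite for every subgroup $K$ of finite index.
\end{defn}

Both properties pass to quotients and to subgroups of finite index (for the first, induce representations). A virtually solvable group with Property (FAb) is finite. The next proposition collects known arguments.

\begin{prop}\label{p:easy}
For a profinite group, each of the following properties implies the next: strong boundedness, cofinality $\neq\omega$, linear finiteness, Property (FAb).
\end{prop}
\pf The first implication is \cite[Proposition 2.4]{Cor}. For the second we follow \cite[Theorem 1.7]{SST}. Let $\Gamma\le\GL_d(F)$ be a quotient of our group, with $F$ generated by the matrix entries. Since $\Gamma$ has cofinality $\neq\omega$, the field $F$ is not the union of an increasing sequence of proper subfields. So it has finite transcendence degree over the prime field. Then $\Gamma$ is countable, hence finitely generated. But finitely generated abstract quotients of compact groups are finite \cite[Theorem 1.13]{NS}.

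For the third, it is enough to find an infinite linear image of any infinite abelian group $A$. If $A$ has finite exponent, it maps onto the additive group of $\mathbf{F}_p[t]$ for some $p$. Otherwise its compact dual has infinite exponent, so by Baire's theorem it contains a character of infinite order.\epf

When $K'$ is open in $G$, the following result comes from a familiar Baire category argument (see \cite[\S2.1]{LW}). We shall need it for subgroups $K$ which may be non-measurable.

\begin{prop}\label{p:baire}
Let $G$ be a compact group with Property (FAb), and $K$ a normal subgroup of finite index. If a length $\ell$ on $G$ is bounded on $\{[a,b]\mid a,b\in K\}$, then it is bounded.
\end{prop}
\pf Set $F=G/K$. Call a tuple $(x_1,\dots,x_m)$ in a group $P$ {\em good} if, for every homomorphism $\phi:P\to F$, there are $i<j$ such that $x_i^{-1}x_j$ is a product of $m$ commutators of elements of $\ker\phi$. Homomorphisms take good tuples to good tuples.

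We claim that every sequence $(g_n)$ in $G$ has an initial segment which is the image of a good tuple of a finitely presented group. Consider two kinds of open subsets of the compact space $F^G$ of all maps $G\to F$:
\begin{itemize}
\item for $a,b\in G$, the set $\{\phi\mid\phi(ab)\ne\phi(a)\phi(b)\}$;
\item for each equation $g_i^{-1}g_j=[a_1,b_1]\cdots[a_r,b_r]$ valid in $G$, with $i<j$, the set $\{\phi\mid\phi(a_k)=\phi(b_k)=1\text{ for all }k\}$.
\end{itemize}
They cover $F^G$, because $(\ker\phi)'$ has finite index in $G$ whenever $\phi$ is a homomorphism. Extract a finite subcover, and let $m$ exceed all the integers $j,r$ involved. Let $P$ have one generator $x_g$ for each of $g_1,\dots,g_m$ and for each element $g$ involved in the subcover. As relations, take the corresponding equations $x_{ab}=x_ax_b$ and $x_{g_i}^{-1}x_{g_j}=\prod_k[x_{a_k},x_{b_k}]$. If $\psi:P\to F$ is a homomorphism, any extension to $G$ of the map $g\mapsto\psi(x_g)$ avoids the selected sets of the first kind, so it lies in a selected set of the second kind. Thus $(x_{g_1},\dots,x_{g_m})$ is good, and the homomorphism $x_g\mapsto g$ proves the claim.

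Up to isomorphism, there are countably many finitely presented groups with a good tuple. For each, the set of sequences beginning with an image of that tuple is closed in $G^{\mathbf{N}}$, since $\mathrm{Hom}(P,G)$ is compact. By Baire's theorem, there are nonempty open sets $O_1,\dots,O_m\subseteq G$ such that all tuples in $O_1\times\dots\times O_m$ are good.

Let $c$ bound $\ell$ on the commutators of $K$. If $\ell$ is unbounded, it is unbounded on each $O_j$, as finitely many translates of $O_j$ cover $G$. So we can pick $g_j\in O_j$ with $\ell(g_j)>\ell(g_i)+mc$ for all $i<j$. The projection $G\to F$ shows that this tuple is not good, a contradiction.\epf

\section{Commutators in infinite products}\label{s:comm}

\begin{thm}\label{t:power}
Let $G$ be a finite group, $I$ a set, and $X\subseteq G^I$. Every length on $G^I$ is bounded on $X$ if and only if $X$ has finite image in $(G/G')^I$.
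\end{thm}

\begin{rem}
Cornulier proved the boundedness of $N^I$ when $N$ is the last term of the lower central series of $G$. He conjectured that, for infinite $I$, only subgroups of $N$ have this property \cite[Theorem 4.13 and Question 4.14]{Cor}. By Theorem \ref{t:power}, every non-abelian finite nilpotent group is a counterexample.
\end{rem}

The first lemma is the diagonal argument of \cite{KT} and \cite[Proposition 4.4]{Cor}, applied to commutators instead of intersections.

\begin{lem}\label{l:diag}
Let $\ell$ be a length on a product $\prod_{n\ge1}H_n$ of arbitrary groups. There are $n_0$ and $c$ such that $\ell([a,b])\le c$ for all $n\ge n_0$ and $a,b\in H_n$.
\end{lem}
\pf If not, there are an infinite set $D$ of indices and $a_n,b_n\in H_n$, for $n\in D$, with $\ell([a_n,b_n])\to\infty$. Split $D$ into infinite sets $D_1,D_2,\dots$, and let $\alpha_j$ have coordinates $a_n$ on $D_j$ and $1$ elsewhere. Pick $n_j\in D_j$ with $\ell([a_{n_j},b_{n_j}])>2\ell(\alpha_j)+j$. Let $\beta$ have coordinate $b_{n_j}$ at each $n_j$ and $1$ elsewhere. Then $[\alpha_j,\beta]=[a_{n_j},b_{n_j}]$, so $2\ell(\beta)>j$ for all $j$, which is absurd.\epf

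For any ideal $\I$ of subsets of a set $I$, one of the following holds, according as the Boolean algebra $\mathscr{P}(I)/\I$ is infinite or finite: there are infinitely many pairwise disjoint sets outside $\I$; or only finitely many ultrafilters are disjoint from $\I$, and $\I$ is the complement of their union.

Let $\ell$ be a length on $P=\prod_{i\in I}P_i$. For $J\subseteq I$, let $P_J$ be the subgroup of elements supported in $J$, and put
$$\mu(J)=\sup\{\ell([a,b])\mid a,b\in P_J\}.$$
As $\mu$ is monotone and subadditive, $\I=\{J\mid\mu(J)<\infty\}$ is an ideal. Call an ultrafilter {\em critical} if it is disjoint from $\I$. For analogues of the next lemma concerning homomorphisms, see \cite{Ber}.

\begin{lem}\label{l:crit}
There are finitely many critical ultrafilters, and $\mu$ is bounded on $\I$.
\end{lem}
\pf Lemma \ref{l:diag} shows that $\limsup\mu(J_n)<\infty$ for any pairwise disjoint sets $J_n$. This gives the first assertion. Suppose that $\mu$ is unbounded on $\I$. Using $\mu(J')\le\mu(J)+\mu(J'\smallsetminus J)$, we can then choose inductively disjoint sets $J_n\in\I$ with $\mu(J_n)>n$, a contradiction.\epf

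\noindent\textbf{Proof} of Theorem \ref{t:power}. Fix a length. For the ``if'' part it suffices to bound the commutators of $G^I$, since each element of $(G')^I$ is a product of $|G|$ of them. This is clear if no ultrafilter is critical. Otherwise let $\U_1,\dots,\U_k$ be the critical ones, and fix a partition of $I$ into sets $I_t\in\U_t$. Given a commutator $c$, let $s\in G^I$ take the constant value $\lim_{\U_t}c$ on $I_t$. The set $J$ where $c$ and $s$ differ lies in $\I$. Their projections $c_J,s_J$ to $P_J$ are commutators, and $c=c_Js_J^{-1}s$. There are finitely many possibilities for $s$, so Lemma \ref{l:crit} bounds $\ell(c)$.

Conversely, write $(G/G')^I$ as a direct sum of finite cyclic groups. If the image of $X$ is infinite, it projects non-trivially to infinitely many summands $C_1,C_2,\dots$. Let $\ell(g)$ be the largest $n$ such that $g$ projects non-trivially to $C_n$, or $0$ if there is none. This length is unbounded on $X$.\epf

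\section{Profinite groups of finite height}\label{s:main}

\begin{defn}
A profinite group has {\em height} at most $h$ if it has a series of closed normal subgroups with $h$ factors, each topologically isomorphic to a Cartesian product of finite simple groups. Groups of prime order count as simple. A product of non-abelian finite simple groups is called {\em semisimple}.
\end{defn}

\begin{thm}\label{t:main}
Let $G$ be a profinite group with a closed nilpotent normal subgroup $N$ such that $G/N$ has finite height. The following are equivalent:
\begin{enumerate}
\item $G$ is strongly bounded;
\item $G$ has cofinality $\neq\omega$;
\item $G$ is linearly finite.
\end{enumerate}
\end{thm}

\begin{rem}
The fixed point properties (FH) and (FA), for Hilbert spaces and trees, both follow from (1) and imply (2). So they can be added to the list.
\end{rem}

We deal with semisimple factors first, then with abelian ones, and end with a more precise statement, Theorem \ref{t:precise}. We use the following consequences of the classification.

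\begin{fact}\label{f:cfsg}
Let $S$ be a non-abelian finite simple group.

(a) Every element of $S$ is a commutator, and every element of a finite quasisimple group is a product of two commutators \cite{LOST1,LOST2}.

(b) The order of $S$ is even, and is divisible by $3$ or $5$. If a prime $q$ divides it, then every element of $S$ is a product of at most $c(q)$ elements of order $q$, where $c(q)$ does not depend on $S$ \cite{LS}.

(c) $\mathrm{Out}(S)$ is solvable of derived length at most $3$ (see \cite[\S1.3]{NS}).

(d) If $S$ is classical of (twisted) Lie rank $r\ge3$, then it is a product of $200$ conjugates of a homomorphic image of some $\SL_{r'}(F)$, with $r'\ge r$ and $F$ a finite field \cite[Theorem 1]{Nik}.
\end{fact}

Let $P=\prod_{i\in I}S_i$ be semisimple, $\U$ an ultrafilter on $I$, and $S_\U$ the ultraproduct. Suppose that $S_\U$ is infinite. We call $\U$ {\em linear} if, on some member of $\U$, the $S_i$ are of Lie type and of bounded rank. These $S_i$ then embed in groups $\GL_d(F_i)$, with $F_i$ finite and $d$ fixed, so $S_\U$ is a linear group. Otherwise we call $\U$ {\em large}. In that case almost all $S_i$ are alternating or classical, and the degree or rank tends to infinity along $\U$.

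Below, $X_r$ stands either for $\Alt(r)$ or for $\SL_r(F)$, with the standard inclusions $X_s\le X_r$. Decompositions like the following one are also used in \cite{SST,Nik}.

\begin{lem}\label{l:five}
If $s\ge5$ and $2r/3\le s\le r$, then $X_r$ is a product of five conjugates of $X_s$. Hence, given $n$, for all large $r$ it is a product of $25^n$ conjugates of $X_{\lfloor r/2^n\rfloor}$.
\end{lem}
\pf Split the $r$ points, or the space $F^r$, into coordinate blocks $A,B,C$ of sizes $r-s$, $2s-r$, $r-s$. Thus $B$ is at least as large as $A$ and $C$. Let $H$ and $L$ be the copies of $X_s$ on the blocks $A,B$ and $B,C$ respectively, and let $g\in X_r$. Some $l\in L$ moves $gA$ into $A\cup B$ (resp.\ $A\oplus B$), and then some $h\in H$ makes $hlg$ the identity on $A$. In the alternating case, $hlg\in L$ and we are done.

In the linear case, there is $l'\in L$ with $l'hlg=1+\phi$, where $\phi$ vanishes on $A$ and takes values in $A$. The kernel of $\phi$ in $B\oplus C$ has dimension at least $\dim B\ge\dim C$. So some $L$-conjugate of $\phi$ vanishes on $C$, and $1+\phi\in LHL$. Thus $g\in LHLHL$. For the last assertion, note that for large $r$ two such steps lead from $r$ to $\lfloor r/2\rfloor$.\epf

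\begin{lem}\label{l:large}
If $\U$ is large, then $S_\U$ is strongly bounded. Moreover it has an infinite sequence of pairwise commuting subgroups, each of which is a quotient of a semisimple group and generates $S_\U$ as a normal subgroup.
\end{lem}
\pf After shrinking $I$, Fact \ref{f:cfsg}(d) gives homomorphisms $X_{r_i}\to S_i$, with $r_i\to\infty$ along $\U$, such that $S_i$ is a product of $200$ conjugates of the image. For $n\ge1$ put $s_{i,n}=\lfloor r_i/2^n\rfloor$, and let $H_n$ be the product of the groups $X_{s_{i,n}}$ over all $i$ with $s_{i,n}\ge5$. Since $\sum_ns_{i,n}\le r_i$, embeddings in disjoint blocks give a homomorphism $\prod_nH_n\to S_\U$. By Lemma \ref{l:five}, for each $n$ the group $S_\U$ is a product of finitely many conjugates of the image $\bar H_n$ of $H_n$. By Lemma \ref{l:diag} and Fact \ref{f:cfsg}(a), any length on $S_\U$ is bounded on some $\bar H_n$. So it is bounded.

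Let $A_n=\prod_i\Alt(s_{i,n})\le H_n$, using permutation matrices in the linear case. The images of the $A_n$ commute pairwise. Let $Y\le H_n$ be the standard copy of $H_{n+1}$. It is perfect, and its image is conjugate to $\bar H_{n+1}$. As $2s_{i,n+1}\le s_{i,n}$, there is $a\in A_n$ such that $Y$ commutes with $aYa^{-1}$. So a quotient of $S_\U$ which kills $A_n$ kills $Y$ and $\bar H_{n+1}$, and is trivial.\epf

If $P=\prod_{i\in I}S_i$ is a closed normal subgroup of a profinite group $G$, then $G$ permutes the factors $S_i$ by conjugation. It therefore acts on $I$, with $gP_Jg^{-1}=P_{gJ}$, and on the ultrafilters on $I$. We say that $P$ is {\em tame} in $G$ if no linear ultrafilter has a finite orbit.

\begin{lem}\label{l:inner}
In this setting, suppose that $G$ has Property (FAb) and that $\U$ has a finite orbit. Then there is a subgroup $K\supseteq P$ of finite index such that every $g\in K$ normalizes $S_i$, and induces an inner automorphism of it, for $\U$-almost all $i$. In particular, if $G$ is linearly finite, then $P$ is tame.
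\end{lem}
\pf Let $K_0$ be the stabilizer of $\U$. The points of $I$ moved by $g\in K_0$ can be split into three sets $J$ with $gJ\cap J=\emptyset$. None of these lies in $\U$, so $g$ fixes almost all $i$. Let $K$ be the third derived subgroup of $K_0$. It has finite index by (FAb), and it contains the perfect group $P$. Each of its elements lies in the third derived subgroup of a finitely generated subgroup of $K_0$, so Fact \ref{f:cfsg}(c) gives the first assertion. We obtain a homomorphism from $K$ onto $S_\U$, and the second assertion follows.\epf

\begin{prop}\label{p:ss}
If $P$ is tame in $G$, then every length on $G$ is bounded on $P$.
\end{prop}
\pf By Fact \ref{f:cfsg}(a), $\mu(J)=\sup\ell(P_J)$. Hence $\I$ is $G$-invariant, and $G$ permutes the finitely many critical ultrafilters. Suppose that there is one, $\U$, and choose $J\in\U$ lying in no other. Then $P_J$ is unbounded, while the kernel of $P_J\to S_\U$ is bounded by Lemma \ref{l:crit}. By \eqref{e:BN}, $S_\U$ is not strongly bounded. So it is infinite, and $\U$ is linear by Lemma \ref{l:large}. This contradicts tameness.\epf

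For $G=P$, this is the theorem of Saxl, Shelah, Thomas and Gyenis. We turn to abelian normal subgroups, which are controlled by the torsion of the acting group. The argument with nested cosets below is a variant of one due to Chase \cite{Cha}.

\begin{lem}\label{l:module}
Let $\ell$ be a length on a profinite group $G$, and $M$ a closed abelian normal subgroup, written additively as a $\mathbf{Z}G$-module. Then
$$K_M=\{g\in G\mid(g-1)M\text{ is bounded}\}$$
is a normal subgroup. If $qM=M$ for a prime $q$, then $G/K_M$ has no infinite elementary abelian $q$-subgroup.
\end{lem}
\pf Each $r\in\mathbf{Z}G$ takes bounded subsets of $M$ to bounded subsets. So the elements $r$ with $rM$ bounded form a two-sided ideal. Let $R$ be the quotient ring. Then $K_M$ is the kernel of $G\to R^\times$.

Suppose that $qM=M$, so that multiplication by $q$ is injective on $R$. Suppose also that $E\le R^\times$ is an infinite elementary abelian $q$-group. It generates a commutative subring $A$, which embeds in $A[1/q]$.

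We claim that $A[1/q]$ has infinitely many idempotents. Otherwise it is a finite product of rings without non-trivial idempotents, and $E$ has infinite image in one of them. In that ring, for each non-trivial finite subgroup $L$ of the image, let $\sigma(L)$ be the sum of its elements. The idempotent $\sigma(L)/|L|$ is fixed under multiplication by $L$, so it is not $1$. Thus $\sigma(L)=0$. Take $L$ of order $q^2$, with subgroups $L_0,\dots,L_q$ of order $q$. Then $q=\sum_i\sigma(L_i)-\sigma(L)=0$, a contradiction.

So there are nonzero, pairwise orthogonal idempotents $e_1,e_2,\dots$ in $A[1/q]$. Choose $k_n$ with $q^{k_n}e_n\in A$, and lift $q^{k_n}e_n$ and $q^{k_n}(1-e_n)$ to elements $r_n$ and $s_n$ of $\mathbf{Z}G$. The compact subgroups $M_n=s_1\cdots s_{n-1}M$ decrease. In $R$ we have $r_ns_1\cdots s_{n-1}\ne0$ and $r_ns_1\cdots s_n=0$. That is, $r_nM_n$ is unbounded and $r_nM_{n+1}$ is bounded.

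Put $B_n=\{x\in M\mid\ell(x)\le n\}$. We construct decreasing cosets $Y_n$ of $M_n$, starting from $Y_1=M$. Since $r_nY_n$ is unbounded, there is $y\in Y_n$ with $r_ny$ outside the bounded set $r_nB_n+r_nM_{n+1}$. Then $Y_{n+1}=y+M_{n+1}$ is disjoint from $B_n$. By compactness the $Y_n$ have a common point. It lies in no $B_n$, which is absurd.\epf

Call a group {\em rich} if it contains an infinite elementary abelian $q$-subgroup both for $q=2$ and for some odd prime $q$.

\begin{prop}\label{p:ab}
Let $G$ be a profinite group with Property (FAb), and $V$ a closed abelian normal subgroup. Suppose that $G/V$ is strongly bounded and that every infinite quotient of $G/C_G(V)$ is rich. Then $G$ is strongly bounded.
\end{prop}
\pf Fix a length $\ell$. Write $V=V_2\times V_{2'}$, with $V_2$ the Sylow $2$-subgroup. Then $2V_{2'}=V_{2'}$, and $qV_2=V_2$ for odd $q$. The subgroups $K_{V_2}$ and $K_{V_{2'}}$ contain $C_G(V)$, and by Lemma \ref{l:module} the quotients by them are not rich. So their intersection $K=K_V$ has finite index.

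For $g\in K$ put $\lambda(g)=\sup\ell((g-1)V)$. The identities $gh-1=(g-1)h+(h-1)$ and $g^{-1}-1=-(g-1)g^{-1}$ show that $\lambda$ is a length on $K/V$. This group has finite index in $G/V$, so $\lambda$ is bounded, say by $c$. Also $K=VB$ for a bounded set $B\subseteq K$, by \eqref{e:BN}. Let $v,w\in V$ and $a,b\in B$. We compute $[va,wb]=z\,[a,b]$, where
$$z=(1-aba^{-1})v+(a-1)w+(1-[a,b])w\in V.$$
So every commutator of $K$ has length at most $3c+4\sup\ell(B)$, and Proposition \ref{p:baire} applies.\epf

It remains to verify richness.

\begin{lem}\label{l:rich}
Let $P$ be tame in $G$, and let $Z\le P$ be normal in $G$, with $P/Z$ infinite. Then $P/Z$ is rich.
\end{lem}
\pf We first find pairwise commuting non-trivial subgroups $T_1,T_2,\dots$ of $P/Z$, each a quotient of a semisimple group. Consider the $G$-invariant ideal $\{J\mid P_J\le Z\}$. If infinitely many disjoint sets $J_n$ lie outside it, take the images of the $P_{J_n}$. Otherwise it is the complement of a union of ultrafilters $\U_1,\dots,\U_k$, permuted by $G$, and $P/Z$ is a quotient of $S_{\U_1}\times\dots\times S_{\U_k}$. Some $S_{\U_t}$ has infinite image. By tameness $\U_t$ is large, and Lemma \ref{l:large} provides the $T_n$.

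Let $\pi$ be $\{2\}$ or $\{3,5\}$. Shrinking the $T_n$ and passing to a subsequence, we may assume that a single prime $q\in\pi$ divides the orders of all the simple factors involved. By Fact \ref{f:cfsg}(a,b), $T_n$ is perfect and generated by elements of order $q$. So it has a non-central element $x_n$ of order $q$. The $x_n$ commute. They are distinct, because $x_m$ centralizes $T_n$ for $m\ne n$.\epf

\begin{lem}\label{l:lift}
Let $A$ be a normal subgroup of a group $H$. Suppose that $A$ is finite, or is a quotient of a Cartesian product of groups of prime order. If $H/A$ is rich, then so is $H$.
\end{lem}
\pf Let $E\le H/A$ be a countably infinite elementary abelian $q$-group, and write it as an increasing union of finite subgroups $E_n$. We find a locally finite $q$-subgroup $L\le H$ mapping onto $E$.

If $A$ is finite, take the union of an increasing sequence of Sylow $q$-subgroups of the preimages of the $E_n$. In the other case, let $T$ be the $q$-primary torsion subgroup of $A$. Then $A/T$ is uniquely $q$-divisible, so $H^1(E_n,A/T)=H^2(E_n,A/T)=0$. Thus $A/T$ has complements in the preimage of $E_n$ in $H/T$, and they are all conjugate. We can therefore choose them to increase with $n$. Let $L/T$ be their union.

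If $L$ has no infinite elementary abelian subgroup, then its abelian subgroups satisfy the minimal condition. A locally finite group with this property has a divisible abelian subgroup of finite index \cite[Theorem 5.8]{KW}. So it cannot map onto $E$.\epf

Let $G$ and $N$ be as in Theorem \ref{t:main}. There is a series of closed normal subgroups
\begin{equation}\label{e:series}
G=N_0\ge\dots\ge N_h=N\ge\dots\ge N_t=1
\end{equation}
in which each factor above $N$ is semisimple or a product of groups of prime order, and the part below $N$ is a central series of $N$. Fix any such series.

\begin{thm}\label{t:precise}
The conditions of Theorem \ref{t:main} are all equivalent to:
\begin{enumerate}
\item[(4)] $G$ has Property (FAb), and each semisimple factor $N_j/N_{j+1}$ is tame in $G/N_{j+1}$.
\end{enumerate}
\end{thm}
\pf Proposition \ref{p:easy} and Lemma \ref{l:inner} give (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4). Assume (4).

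We first show that every infinite quotient $H$ of $G/N$ is rich. Let $H_j$ be the image of $N_j$. By (FAb), $H$ is not virtually solvable, so the factors $H_j/H_{j+1}$ are not all finite or abelian. Take the largest $j$ such that $N_j/N_{j+1}$ is semisimple and $H_j/H_{j+1}$ is infinite. By Lemma \ref{l:rich}, $H/H_{j+1}$ is rich. Lemma \ref{l:lift} applies to each of the later factors in turn, so $H$ is rich.

Now $G/N_j$ is strongly bounded for all $j$, by induction. Across a semisimple factor, use Proposition \ref{p:ss} and \eqref{e:BN}. An abelian factor is centralized by $N$, so Proposition \ref{p:ab} applies to it. This proves (1), and with it Theorem \ref{t:main}.\epf

\begin{cor}
A closed subgroup of a power $F^I$ of a finite group is strongly bounded if and only if it has Property (FAb).
\end{cor}
\pf For a closed subgroup $H$, let $H^*$ be the intersection of its maximal open normal subgroups. Then $H/H^*$ is a product of finite simple groups, which are sections of $F$. Each non-trivial coordinate projection of $H$ strictly contains that of $H^*$. Iterating, we see that $H$ has finite height. The simple factors have bounded order, so there are no linear ultrafilters, and Theorem \ref{t:precise} applies.\epf

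\section{Products of finite perfect groups}\label{s:prod}

\begin{thm}\label{t:prod}
Fix $r$, and let $(G_n)$ be a family of finite perfect groups, indexed by any set. Suppose that each $G_n$ is generated by $r$ elements and has a nilpotent normal subgroup of class at most $r$ with quotient of height at most $r$. Then $\prod G_n$ is strongly bounded if and only if
\begin{itemize}
\item[$(*)$] for each $d$, the images of all homomorphisms $G_n\to\GL_d(F)$, with $F$ a finite field, have order bounded independently of $n$ and $F$.
\end{itemize}
\end{thm}

\begin{rem}
The hypotheses hold, for some $r$, for all perfect groups of bounded chief length. Indeed, if $M$ is a minimal normal subgroup of a finite group $H$ and $H/M$ is $k$-generated, then $H$ is $\max(2,k+1)$-generated \cite{Luc}.
\end{rem}

\begin{rem}\label{r:alt}
Condition $(*)$ holds for a sequence $(G_n)_{n\ge5}$ if each non-trivial quotient of $G_n$ maps onto $\Alt(n)$. For the derived length of a Sylow $2$-subgroup of $\Alt(n)$ tends to infinity, while by Zassenhaus' theorem that of a solvable subgroup of $\GL_d(F)$ is bounded in terms of $d$. For example, the groups
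$$\prod_{n\ge5}V_n\rtimes\Alt(n)\qquad\text{and}\qquad\prod_{n\ge5}\mathrm{PSL}_2(p_n)\wr\Alt(n)$$
are strongly bounded, for any primes $p_n\ge5$ and any non-trivial simple $\mathbf{F}_{p_n}\Alt(n)$-modules $V_n$.
\end{rem}

The next lemma involves no assumption on the height.

\begin{lem}\label{l:fab}
Let $(G_n)$ be a family of $r$-generated finite perfect groups satisfying $(*)$, and $G=\prod G_n$. Every subgroup $K$ of finite index in $G$ contains a product $\prod M_n$, with $M_n$ normal and of bounded index in $G_n$. Moreover $G$ has Property (FAb).
\end{lem}
\pf By \cite[Theorems 1.2 and 1.4]{NS}, the widths of the words $[x,y]$ and $x^e$ in a finite group are bounded in terms of $e$ and the number of generators. Choose $e\ge1$ such that $K$ contains all $e$-th powers, and let $M_n$ be generated by the $e$-th powers of $G_n$. Then $M=\prod M_n\le K$. The index of $M_n$ is bounded, by the solution of the restricted Burnside problem \cite{Zel}. So the $M_n$ need boundedly many generators, and $M'=\prod M_n'$.

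A cyclic quotient of $M_n$ embeds in $\GL_1(F)$ for some finite field $F$. Inducing to $G_n$ and using $(*)$, we see that its order is bounded. So the perfect groups $G_n/M_n'$ have bounded order. Their product $G/M'$ is a quotient of a power of a finite perfect group, hence is strongly bounded (\cite{Cor}, or Theorem \ref{t:power}). It thus has Property (FAb). As $M'\le K'$, the group $K/K'$ is finite.\epf

\noindent\textbf{Proof} of Theorem \ref{t:prod}. If $(*)$ fails, an ultraproduct of representations gives an infinite linear image of $G=\prod G_n$, and Proposition \ref{p:easy} applies.

Assume $(*)$. Taking products of series of equal length in the $G_n$, we get a series \eqref{e:series} for $G$. By Lemma \ref{l:fab} and Theorem \ref{t:precise}, it is enough to show that each semisimple factor $\prod_{i\in I}S_i$ is tame. Here $I=\bigsqcup I_n$, where $I_n$ indexes the simple factors coming from $G_n$.

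Suppose that a linear ultrafilter $\U$ has a finite orbit. Let $K\le G$ be the preimage of the subgroup given by Lemma \ref{l:inner}, and take $\prod M_n\le K$ as in Lemma \ref{l:fab}, with $[G_n:M_n]\le c$. There is a finite subset of $\prod M_n$ whose projections generate every $M_n$. So for $\U$-almost all $i$, say $i\in I_n$, the whole group $M_n$ acts on $S_i$ by inner automorphisms. The resulting homomorphism $M_n\to S_i$ has image of index at most $c$, since $S_i$ is a section of $G_n$ acting on itself by conjugation. Compose with $S_i\le\GL_d(F_i)$ and induce to $G_n$. We get representations of dimension at most $cd$ with images of order at least $|S_i|/c$. As $|S_i|\to\infty$ along $\U$, this contradicts $(*)$.\epf

\section{Metabelian extensions of alternating groups}\label{s:ex}

Nilpotent normal subgroups cannot be replaced by metabelian ones, in either Theorem \ref{t:main} or Theorem \ref{t:prod}.

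\begin{thm}\label{t:ex}
There are $4$-generated finite perfect groups $G_n$, $n\ge n_0$, each having a metabelian normal subgroup with quotient $\Alt(n)$, such that $(G_n)$ satisfies $(*)$, and $\prod G_n$ is linearly finite but has cofinality $\omega$.
\end{thm}

The chain of subgroups will come from a vector space over a skew field. Put $k=\mathbf{F}_2$. If $H$ is a finite group and $X$ is an $a\times b$ matrix over $kH$, let $\rk_HX$ be the $k$-dimension of the image of $X:(kH)^b\to(kH)^a$, divided by $|H|$. This is a {\em Sylvester rank function}, that is, a non-negative function on matrices with $\rk 0=0$, $\rk1=1$, $\rk XY\le\min(\rk X,\rk Y)$, and
$$\rk\begin{pmatrix}X&Z\\0&Y\end{pmatrix}\ge\rk X+\rk Y,\quad\text{with equality if }Z=0.$$

\begin{fact}\label{f:rank}
(a) Let $E$ be a torsion-free virtually abelian group, and $(A_j)$ a decreasing sequence of normal subgroups of finite index with trivial intersection. For every matrix $X$ over $kE$, the sequence $\rk_{E/A_j}X$ converges to an integer \cite[Theorem 0.2]{LLS}.

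(b) Every integer-valued Sylvester rank function on a ring is the pull-back of the usual rank under a homomorphism to a skew field \cite{Mal}.
\end{fact}

\noindent\textbf{Proof} of Theorem \ref{t:ex}. {\em The groups.} Let $n\ge5$, and write $\Alt(n)=\Phi/R$, with $\Phi$ free profinite of rank $2$ and $R$ open. As is well known, $\Phi/\overline{R'}$ is torsion-free. Indeed, let $x$ have finite order modulo $\overline{R'}$. The open subgroup $H=\langle x\rangle R$ is free profinite, so $H/\overline{H'}$ is torsion-free, and $x\in\overline{H'}\le R$. As $R/\overline{R'}$ is torsion-free, $x\in\overline{R'}$.

Let $E_n$ be a minimal closed subgroup of $\Phi/\overline{R'}$ mapping onto $\Alt(n)$; it exists by compactness. By minimality, its finite continuous quotients are $2$-generated and perfect. Choose a strictly decreasing sequence of open normal subgroups of $E_n$ with trivial intersection, starting with the abelian kernel of $E_n\to\Alt(n)$. Let $E_{n,j}$, $j\ge1$, be the quotients, and write $\rk_{n,j}$ for $\rk_{E_{n,j}}$.

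Call a matrix over a group algebra {\em $n$-small} if it has at most $n$ rows and $n$ columns, and each entry is a sum of at most $n$ group elements. By Fact \ref{f:rank}(a), for any $n$-tuple of $n$-small matrices over $kE_n$, there is $j$ such that all their ranks $\rk_{n,j}$ are within $1/n$ of integers. For fixed $j$, this is an open condition on the group elements involved. By compactness of $E_n$, we can always take $j\le J_n$, where $J_n$ depends only on $n$.

Let $Q_n=E_{n,J_n}$, let $V_n$ be the augmentation ideal of $kQ_n$, and let $G_n=V_n\rtimes Q_n$. The left module $V_n$ is $2$-generated, and $V_n=V_n^2$ because $Q_n$ is perfect. So $G_n$ is $4$-generated and perfect. The kernel of $G_n\to\Alt(n)$ is metabelian.

\smallskip
{\em Generic vectors.} For large $n$, there are $v_{n,1},\dots,v_{n,n}\in V_n$ with the following property. Let $j\le J_n$, and let $X=(X_1\;X_2)$ be an $n$-small matrix over $kE_{n,j}$, where $X_1$ has $s$ columns. Let $\bar v$ be the column of the images of $v_{n,1},\dots,v_{n,s}$ in $kE_{n,j}$. Then
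\begin{equation}\label{e:gen}
X_1\bar v\in\operatorname{im}X_2\quad\Longrightarrow\quad\rk_{n,j}X-\rk_{n,j}X_2<1/2.
\end{equation}
To see this, choose the vectors independently and uniformly at random, and put $m=|E_{n,j}|$. The column $\bar v$ is uniformly distributed in a subspace of codimension $s$ of $(kE_{n,j})^s$. The subspace $\{u\mid X_1u\in\operatorname{im}X_2\}$ has codimension $m(\rk_{n,j}X-\rk_{n,j}X_2)$. So one instance of \eqref{e:gen} fails with probability at most $2^{n-m/2}$. Distinct $j$ give distinct $m$, so the total probability of failure is at most
$$\sum_{m\ge n!/2}n^3(m+1)^{n^3}\,2^{n-m/2}.$$
This is less than $1$ for all $n\ge n_0$, say. Let $Q$, $V$ and $G=V\rtimes Q$ be the products of the $Q_n$, $V_n$ and $G_n$ over $n\ge n_0$. Put $v_i=(v_{n,i})_n\in V$, where $v_{n,i}=0$ for $i>n$.

\smallskip
{\em Cofinality.} Each pair $(n,j)$ with $j\le J_n$ gives a Sylvester rank function $\rk_{n,j}$ on $kQ$. For a matrix $X$ over $kQ$ and $\varepsilon>0$, consider the set of such pairs for which $n>1/\varepsilon$ and $\rk_{n,j}X$ is within $\varepsilon$ of an integer. By the choice of $J_n$, these sets have the finite intersection property. The limit $\rho$ of $\rk_{n,j}$ along an ultrafilter containing them is an integer-valued Sylvester rank function. By Fact \ref{f:rank}(b), it comes from a homomorphism of $kQ$ to a skew field $D$.

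We claim that the elements $1\otimes v_i$ of $W=D\otimes_{kQ}V$ are linearly independent over $D$. Suppose that $\sum_{i\le s}\lambda_i\otimes v_i=0$ with $\lambda=(\lambda_1,\dots,\lambda_s)\ne0$. Tensor products commute with direct limits, so this equation follows from finitely many relations in $V$. That is, writing $v$ for the column $(v_i)_{i\le s}$, there are a column $w$ of elements of $V$ and a matrix $X=(X_1\;X_2)$ over $kQ$ such that $X_1v+X_2w=0$ and $(\lambda,0)$ lies in the row space of $X$ over $D$. This row space projects onto that of $X_2$ with nonzero kernel, so $\rho(X)-\rho(X_2)\ge1$. But $X$ is $n$-small for large $n$, so \eqref{e:gen} gives $\rho(X)-\rho(X_2)\le1/2$. This proves the claim.

Thus $W$ is the union of an increasing sequence of proper subspaces $W_m$. The sets $U_m=\{u\in V\mid1\otimes u\in W_m\}$ are $kQ$-submodules. They are proper, since $1\otimes V$ spans $W$. The subgroups $U_m\rtimes Q$ show that $G$ has cofinality $\omega$.

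\smallskip
{\em Representations.} A normal subgroup of $G_n$ which maps onto $\Alt(n)$ has a perfect metabelian quotient, so it equals $G_n$. Hence each non-trivial quotient of $G_n$ maps onto $\Alt(n)$. By Remark \ref{r:alt} and Lemma \ref{l:fab}, $(*)$ holds and $G$ has Property (FAb).

Consider a representation of $G$ over an algebraically closed field. Let $\mathbf{H}$ be the Zariski closure of its image, and $\mathbf{R}$ that of the image of the metabelian kernel of $G\to\prod\Alt(n)$. Then $\mathbf{R}$ is solvable and normal in $\mathbf{H}$, and $\mathbf{H}/\mathbf{R}$ is linear. The map $G\to\mathbf{H}/\mathbf{R}$ factors through the strongly bounded group $\prod\Alt(n)$, so it has finite image. The image of $G$ in $\mathbf{H}$ is therefore virtually solvable, and it is finite by (FAb).\epf

\begin{que}
Is every profinite group of cofinality $\neq\omega$ strongly bounded?
\end{que}

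\begin{que}
Is every profinite group of finite exponent with Property (FAb) strongly bounded?
\end{que}

\end{document}
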